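\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newenvironment{main}[1]{\par\medskip\noindent{\bf #1.}\itshape}{\par\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\title{Hyperbolic Modules of Finite Group Algebras\\ over Fields of Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every field $F$ of positive characteristic we determine the smallest class of subgroups on which the hyperbolicity of symmetric, symplectic or quadratic modules of finite groups can be tested. If $F$ is perfect of characteristic $2$, we also show that a symmetric module is hyperbolic if and only if every $F$-real element of odd order has trace zero on it. This corrects, sharpens and extends a criterion of Jin and Fan, to which we give an $8$-dimensional counterexample over each finite field of characteristic $2$. In odd characteristic our results extend Loukaki's theorem from groups of odd order to all finite groups. We give applications to self-dual codes and Witt groups.
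\end{abstract}

\section{Introduction}
Let $G$ be a finite group and $F$ a field of characteristic $p>0$. A \emph{symmetric} or \emph{symplectic} $FG$-module is a finite-dimensional module $V$ with a non-degenerate $G$-invariant bilinear form that is symmetric or alternating, respectively. It is \emph{hyperbolic}, or metabolic, if $U=U^\bot$ for some submodule $U$. For $p=2$ we also consider \emph{quadratic} modules, which carry an invariant quadratic form with non-degenerate polar form. For these, the quadratic form is required to vanish on $U$.

Hyperbolicity governs questions on monomial characters \cite{D} and on the existence of invariant self-dual codes \cite{GN}, so one wants to test it on small subgroups. Two such tests are \cite[Theorem 3.2]{D} and \cite[Theorem A]{L}.

\begin{thm}[Dade]
Let $F$ be finite, $p$ odd and $G$ $p$-solvable. A symplectic $FG$-module is hyperbolic as soon as it is hyperbolic on one subgroup of $p$-power index.
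\end{thm}

\begin{thm}[Loukaki]
Let $F$ be finite and let $p$ and $|G|$ be odd. A symplectic $FG$-module is hyperbolic as soon as it is hyperbolic on all cyclic subgroups.
\end{thm}

For general $G$, Dress's induction theory \cite{Dr} leads to the \emph{$2$-quasi-elementary} subgroups. These are the groups $C\rtimes P$ with $C$ cyclic of odd order and $P$ a $2$-group. For finite fields of characteristic $2$, Jin and Fan \cite[Theorem A]{JF} state a much finer test. It uses their $F$-special subgroups, in which $P$ is cyclic and induces an automorphism of order at most $2$ on $C$, or alternatively the characteristic polynomials of their $F$-special elements. Their criterion is correct when $F$ contains a primitive $\ell$th root of unity for each odd prime $\ell$ dividing $|G|$. In general, however, their list contains some groups that are not needed and omits others that are (Theorem~\ref{counter}).

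In this paper we find the exact list over every field of positive characteristic. Fix $F$ and one of the three kinds of module. Call a group \emph{critical} if it has a non-hyperbolic module whose restrictions to all proper subgroups are hyperbolic. If $V$ is not hyperbolic, then a minimal subgroup on which it is not hyperbolic is critical. Thus \emph{a module is hyperbolic if and only if it is hyperbolic on all critical subgroups}, and no critical group can be omitted from a test valid for all finite groups.

Some notation is needed. For $m$ prime to $p$, let $\zeta_m$ be a primitive $m$th root of unity and let $\Gamma_m$ be the image of $\Gal(F(\zeta_m)/F)$ in $\Z_m^\times=(\Z/m\Z)^\times$. This group is cyclic, and it is generated by $q$ if $|F|=q$. Put $\pm\Gamma_m=\Gamma_m\cup-\Gamma_m$. An element $g\in G$ of order $m$ is \emph{$F$-real} if $g^{-1}$ is conjugate in $G$ to $g^k$ for some $k\in\Gamma_m$. We identify the automorphism group of a cyclic group of order $m$ with $\Z_m^\times$.

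\begin{defn}\label{minimal}\rm
Let $p=2$. Consider a group $\langle g\rangle\rtimes\langle t\rangle$, where $g$ has odd order $n\geq1$, $t$ is a $2$-element and $g^t=g^k$. It is \emph{$F$-minimal} if one of the following holds:

(i) $t=1$ and $-1\in\Gamma_n$;

(ii) $-1\notin\Gamma_n$ and $-k\in\Gamma_n$;

(iii) $F$ is imperfect, $n\geq3$ and $k=-1\in\Gamma_n$.
\end{defn}

\begin{main}{Theorem A}
Let $F$ be any field of characteristic $2$ and let $V$ be a symmetric $FG$-module. The following are equivalent.

{\rm(1)} $V$ is hyperbolic.

{\rm(2)} $V_D$ is hyperbolic for every $F$-minimal subgroup $D$ of $G$.

\noindent If $F$ is perfect, they are also equivalent to each of the following.

{\rm(3)} Every $F$-real element of odd order has a square characteristic polynomial on $V$.

{\rm(4)} Every $F$-real element of odd order has trace $0$ on $V$.

Moreover, the critical groups for symmetric modules are exactly the $F$-minimal groups. For symplectic modules they are the nontrivial $F$-minimal groups. For quadratic modules they are the nontrivial $F$-minimal groups, the nontrivial cyclic $2$-groups and, if $F$ has a separable quadratic extension, the trivial group.
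\end{main}

In odd characteristic the Sylow $2$-subgroup of a critical group need not be cyclic.

\begin{main}{Theorem B}
Let $F$ be any field of odd characteristic $p$. A group is critical for symmetric modules if and only if it is a $2$-quasi-elementary group $C\rtimes P$ such that $n=|C|$ and the image $\bar P$ of $P$ in $\Z_n^\times$ satisfy
$$p\nmid n\qquad\text{and}\qquad \bar P\,\Gamma_n=\pm\Gamma_n.\eqno{(*)}$$
\end{main}

The symplectic case is the most delicate one.

\begin{defn}\label{pair}\rm
An \emph{$F$-pair} $(B,A)$ consists of a group $B$ and a cyclic normal subgroup $A=C_B(A)$, of order $m$ prime to $p$, such that $\Delta=B/A\leq\Z_m^\times$ is a $2$-group with $\Delta\Gamma_m=\pm\Gamma_m$. If $4\mid m$, put $\iota=1+m/2\in\Z_m^\times$.

For odd $p$, the pair is \emph{symplectic} if $m\geq3$, no involution of $B$ inverts $A$, and one of the following holds:

(a) $4\nmid m$, or $\iota\notin\pm\Gamma_m$;

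(b) $m\equiv4\pmod 8$, $\Delta$ contains $\iota$ or $-1$, and $B$ has no normal Klein four-subgroup;

(c) $m\equiv4\pmod 8$, and either $B$ has cyclic Sylow $2$-subgroups or $A$ has a cyclic complement of order at least $4$;

(d) $8\mid m$, $\Delta=\{\pm1\}$, and an automorphism of order $2$ of $F(\zeta_m)/F$ acts nontrivially on the group of square classes of $F(\zeta_m)$.
\end{defn}

\begin{main}{Theorem C}
Let $F$ be any field of odd characteristic. A group $G$ is critical for symplectic modules if and only if it is $2$-quasi-elementary and there is a symplectic $F$-pair $(B,A)$ such that $B$ is a quotient of $G$ and every odd prime divisor of $|G|$ divides $|B|$.
\end{main}

Conditions (iii) and (d) never hold over a finite field, so there all the lists are given by congruences on $|F|$ and the structure of the group. Both conditions do occur over rational function fields. Characteristic zero is not treated here.

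The reduction to $2$-quasi-elementary groups follows Dress \cite{Dr}; see also \cite[Theorem C]{JF}. The Clifford argument in Lemma~\ref{clifford} adapts \cite[Lemma 4.4]{JF}, and groups whose abelian normal subgroups are cyclic play a similar role in the detection theorems of Hambleton, Taylor and Williams \cite{HTW}. For finite fields of characteristic $2$, the Witt group of quadratic modules was computed by Nebe and Parker \cite{NP}.

Section 2 recalls Witt groups and makes the first reduction. Section 3 studies $2$-quasi-elementary groups. Theorem A is proved in Section 4, and Theorems B and C in Section 5. Sections 6 and 7 contain examples and applications. Groups are finite and modules are finite-dimensional right modules. We write $\bar F$ for an algebraic closure of $F$ and $\bar V=V\otimes_F\bar F$. For a cyclic group $C$, the subgroup of $d$th powers is $C^d$.

\section{Witt groups}
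Fix a sign $\epsilon=\pm1$, with $\epsilon=1$ if $p=2$. Let $W(G)$ be the Witt group of $FG$-modules with a non-degenerate invariant $\epsilon$-symmetric form. For $\epsilon=1$ it is a ring, also denoted by $W^+(FG)$, and in all cases it is a module over $W^+(\F_pG)$. The restriction of $x\in W(G)$ to a subgroup $H$ is written $x_H$.

We use the following facts from \cite[Section 3]{BT}. The class $[V]$ is zero exactly when $V$ is hyperbolic. If a submodule $U$ is \emph{isotropic}, that is $U\subseteq U^\bot$, then $[V]=[U^\bot/U]$. So each class has an \emph{anisotropic} representative, with no nonzero isotropic submodule, and this is an orthogonal sum of simple modules. Finally,
$$W(G)=\bigoplus_S W_S,$$
where $S$ runs over the self-dual simple modules and $W_S$ is generated by the forms on $S$. We write $x_S$ for the component of $x$ in $W_S$.

Let $S$ be simple and put $E=\End_{FG}(S)$. The semisimple quotient of $\F_pG$ is a product of matrix rings over finite fields. Hence $E$ is a field generated over $F$ by roots of unity, $E/F$ is cyclic, and $FG$ maps onto $\End_E(S)$. Moreover, $\bar S$ is the direct sum of the $[E:F]$ distinct Galois conjugates of a simple $\bar FG$-module $M$. The next lemma is standard; compare \cite{QSS}.

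\begin{lem}\label{morita}
Let $S$ be a self-dual simple $FG$-module.

{\rm(1)} There is $\sigma\in\Gal(E/F)$ with $\sigma^2=1$ such that $b(cv,v')=b(v,c^\sigma v')$ for all $c\in E$ and all invariant forms $b$ on direct sums of copies of $S$. We have $\sigma=1$ if and only if $M$ is self-dual.

{\rm(2)} If $p=2$ or $\sigma\neq1$, then $S$ has a non-degenerate invariant $\epsilon$-symmetric form. Otherwise every invariant form on $S$ has the same sign as the invariant form on $M$.

{\rm(3)} If $b$ is a non-degenerate invariant $\epsilon$-symmetric form on $S$, then $\langle c\rangle\mapsto[S,b(c\,\cdot,\cdot)]$ identifies the Witt group $W(E,\sigma)$ of hermitian forms with $W_S$.
\end{lem}
\begin{proof}
(1) The anti-automorphism $g\mapsto g^{-1}$ of $FG$ preserves the annihilator of $S$, and so induces $\sigma$ on the center $E$ of $\End_E(S)$. It permutes the primitive idempotents of $E\otimes_F\bar F$ as duality permutes the conjugates of $M$. Since $\Gal(E/F)$ acts regularly on these idempotents, the assertion follows.

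(2) A nonzero invariant form on $S$ is non-degenerate, and either it is skew-symmetric or its symmetrization is nonzero. This settles the case $p=2$. If $p$ is odd and $\sigma\neq1$, scaling by a nonzero $\delta\in E$ with $\delta^\sigma=-\delta$ changes the sign. If $\sigma=1$, the conjugates of $M$ are mutually orthogonal. Each has a unique invariant form up to scalars, and these forms have the same sign.

(3) Write $b=\Tr_{E/F}\circ\beta$ with $\beta$ sesquilinear. Send a hermitian space $(Y,\phi)$ to $S\otimes_EY$ with the form $\Tr_{E/F}\circ(\beta\otimes\phi)$. Every invariant $\epsilon$-symmetric form on $S\otimes_EY$ arises in this way, and its submodules correspond to the subspaces of $Y$, compatibly with orthogonality.
\end{proof}

When $\sigma=1$ we write $W(E)$ for $W(E,\sigma)$.

\begin{lem}\label{dress}
For each of the three kinds of module, a critical group is $2$-quasi-elementary.
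\end{lem}
\begin{proof}
For a finite field $L$ of characteristic $p$, let $N(L)\subseteq W^+(LG)$ consist of the classes in which every self-dual simple module has even multiplicity. Equivalently, the composition factors are those of some $X\oplus X^*$, so this property is preserved by scalar extension. Let $I(L)\subseteq W(L)$ be the ideal of forms of even rank.

Over a finite field $I^2=0$, and hermitian forms of even rank with nontrivial involution are hyperbolic. By Lemma~\ref{morita}, $N(L)$ is therefore the sum of the subgroups $I(E)\subseteq W_S$, taken over the $S$ with $\sigma=1$ and $W_S\neq0$. In particular $I(L)N(L)=0$. An element $x$ of such a summand of $N(\F_p)$ is a transfer $(\Tr_{E/\F_p})_*(\phi\,[S,\beta])$ with $\phi\in I(E)$. For $y\in N(\F_p)$ we get
$$xy=(\Tr_{E/\F_p})_*\bigl(\phi\,[S,\beta]\,(y\otimes E)\bigr)=0.$$
Thus $N(\F_p)^2=0$.

Solomon's theorem \cite[Theorem 8.10]{I} gives an identity of characters $r1_G=\sum a_i(1_{H_i})^G$, with $r$ odd, $a_i\in\Z$ and $H_i$ $2$-quasi-elementary. Give the permutation modules their standard forms and put $u=\sum a_i[\F_p(G/H_i)]$. Brauer characters determine composition factors, so $u\in r+N(\F_p)$. Since $4=0$ in $W(\F_p)$, the element $u$ is a unit. Multiplication by $[\F_p(G/H_i)]$ is restriction to $H_i$ followed by induction. So a class $x$ that vanishes on all $H_i$ satisfies $ux=0$, and hence $x=0$.

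For $p=2$ this also covers symplectic modules, which are symmetric. It applies to quadratic modules too: their Witt group is a module over $W^+(\F_2G)$, and again only hyperbolic modules have class zero \cite[Section 2]{NP}.
\end{proof}

\section{$2$-quasi-elementary groups}
In this section $G=C\rtimes P$ is $2$-quasi-elementary and $n=|C|$. Up to conjugacy, the maximal subgroups of $G$ are the subgroups $CP_0$ of index $2$ and the subgroups $C^\ell P$ for primes $\ell\mid n$. We first dispose of the second kind.

The \emph{level} of a simple module is the order of the group induced on it by $C$. Let $W_d(G)$ be the sum of the $W_S$ of level $d$. Let $K(G)$ be the group of classes that vanish on every subgroup of index $2$. Restriction to these subgroups preserves levels, so $K(G)$ is the direct sum of the groups $K_d(G)=K(G)\cap W_d(G)$. A divisor $d$ of $n$ is \emph{full} if every prime divisor of $n$ divides $d$.

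\begin{lem}\label{full}
There is a nonzero class in $W(G)$ vanishing on all proper subgroups if and only if $K_d(G)\neq0$ for some full $d$.
\end{lem}
\begin{proof}
For a prime $\ell\mid n$, let $\pi_\ell:G\to G$ be the projection onto $O_{\ell'}(C)P$ with kernel $O_\ell(C)$. The pullbacks $\pi_\ell^*$ are commuting projections of $W(G)$ onto $\bigoplus_{\ell\nmid d}W_d(G)$. Put $\Pi=\prod_\ell(1-\pi_\ell^*)$. This operator kills the components of non-full level, and $\Pi x$ has the same components of full level as $x$.

If $x\neq0$ vanishes on all proper subgroups, then $x\in K(G)$ and $\Pi x=x$. So $x$ has a nonzero component of full level.

Conversely, take the least full $d$ with $K_d(G)\neq0$. Every maximal subgroup of $G$ contains $C^d$. By inflation we may therefore replace $G$ by $G/C^d$ and assume that $d=n$. Take $0\neq y\in K_n(G)$ and put $x=\Pi y\neq0$. Let $H$ be one of the maximal subgroups listed above. Each projection maps $H$ into itself, so $y_H=0$ implies $x_H=0$. This deals with the subgroups of index $2$.

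Let $H=C^\ell P$. If $\ell^2\nmid n$, then $\pi_\ell$ is the identity on $H$, so $x_H=0$. If $\ell^2\mid n$, then $ct\mapsto c^\ell t$, for $c\in C$ and $t\in P$, induces an isomorphism $G/C^{n/\ell}\cong H$. Hence
$$y_H\in K_{n/\ell}(H)\cong K_{n/\ell}(G)=0$$
by minimality, and again $x_H=0$.
\end{proof}

\begin{lem}\label{clifford}
Suppose that $x\in K(G)$ and $x_S\neq0$, and put $B=G/C_G(S)$. Then all abelian normal subgroups of $B$ are cyclic. If $A$ is one that contains the image of $C$, then $m=|A|$ is prime to $p$ and the image $\Delta$ of $B$ in $\Z_m^\times$ satisfies $\Delta\Gamma_m=\pm\Gamma_m$. If $A$ is maximal, then $(B,A)$ is an $F$-pair.
\end{lem}
\begin{proof}
An abelian normal subgroup of $B$ centralizes the image of $C$, so we need only consider those $A$ containing it. Let $L$ be the preimage of $A$ in $G$, and let $X$ be a simple constituent of $S_L$. Its dual $X^*$ is also a constituent. We claim that there are no others.

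Otherwise the stabilizer of the set of isomorphism types $\{X,X^*\}$ is a proper subgroup containing $C$, and so lies in a subgroup $H$ of index $2$. Let $V$ be an anisotropic representative of $x$. Let $V_1\neq0$ be the sum of the homogeneous components of $V_L$ of types $X^h$ and $(X^*)^h$, for $h\in H$. For $g\in G-H$ we have
$$V_H=V_1\perp V_1g\perp V_2,$$
where no two summands share an $L$-constituent. Since $V_H$ is hyperbolic, so is $V_1$. If $U\neq0$ is an isotropic $FH$-submodule of $V_1$, then $U+Ug$ is an isotropic $FG$-submodule of $V$. This contradiction proves the claim.

The linear characters of $A$ in $\bar S$ are thus the Galois conjugates of one character $\mu$ and their inverses. They have a common kernel, so $\mu$ is faithful and $A$ is a cyclic $p'$-group. These characters form a single orbit under $B$ and the Galois group, which gives $\Delta\Gamma_m=\pm\Gamma_m$. Finally, a maximal abelian normal subgroup of the supersolvable group $B$ is self-centralizing.
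\end{proof}

If $p\nmid n$ and $d$ is full, then $\Z_n^\times\to\Z_d^\times$ has kernel of odd order and maps $\Gamma_n$ onto $\Gamma_d$. So whether a $2$-element of $\Z_n^\times$ is trivial, or lies in $\Gamma_n$, can be decided modulo $d$. We use this freely. Taking for $A$ the image of $C$, we see from Lemmas~\ref{full} and~\ref{clifford} that \emph{every group critical for symmetric or symplectic modules satisfies $(*)$}.

\begin{lem}\label{simple}
Let $(B,A)$ be an $F$-pair and let $\mu:A\to\bar F^\times$ be faithful. There is a unique simple $FB$-module $S$ such that $\mu$ occurs in $\bar S$. The modules obtained in this way are the faithful simple modules, and they have the following properties.

{\rm(1)} $S$ is self-dual, $\bar S_A=\bigoplus_{k\in\pm\Gamma_m}\mu^k$ and $[E:F]=|{\pm\Gamma_m}:\Delta|$. Also, $\sigma=1$ if and only if $-1\in\Delta$.

{\rm(2)} Suppose that $p$ is odd, $m\geq3$ and $w\in B$ inverts $A$. The invariant forms on $S$ are all symmetric if $w^2=1$, and all alternating if $w^2\neq1$.

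{\rm(3)} Suppose that $W_S\neq0$, and let $H\geq A$ have index $2$ in $B$. If $-1\notin(H/A)\Gamma_m$, then restriction to $H$ kills $W_S$. Otherwise $(H,A)$ is an $F$-pair, $S_H$ is simple, $E'=\End_{FH}(S)$ is quadratic over $E$, and $\sigma=1$. Restriction is then the natural map $W(E)\to W(E',\sigma')$, where $\sigma'=1$ if and only if $-1\in H/A$.
\end{lem}
\begin{proof}
By Clifford's theorem $M=\mu^B$ is the only simple $\bar FB$-module over $\mu$, and $(\mu^k)^B\cong M$ exactly when $k\in\Delta$. The Galois conjugates of $M$ are the $(\mu^k)^B$ with $k\in\Gamma_m$, and its dual is $(\mu^{-1})^B$. This gives the uniqueness of $S$ and (1). The statement on faithfulness holds because every subgroup of $A$ is normal and every nontrivial normal subgroup meets $A$ nontrivially.

In (2), $w$ both centralizes and inverts $w^2\in A$, so $\mu(w^2)=\pm1$. The two-dimensional module $\mu^{\langle A,w\rangle}$ preserves the form $x_1y_2+\mu(w^2)x_2y_1$. Induce this form to $M$ and apply Lemma~\ref{morita}.

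In the first case of (3), no constituent of $S_H$ is self-dual. In the second case, (1) applies to $(H,A)$ and shows that $S_H$ is simple with $[E':E]=2$. Since $E'/F$ is cyclic, $\sigma'$ lies in $\Gal(E'/E)$. As $\sigma'$ extends $\sigma$, we get $\sigma=1$. Now use the same form $b$ for $B$ and $H$ in Lemma~\ref{morita}(3).
\end{proof}

\section{Proof of Theorem A}
In this section $p=2$. Recall that a symmetric bilinear form $\langle c_1,\ldots,c_r\rangle$ over $E$ is anisotropic exactly when the $c_i$ are linearly independent over the subfield of squares. If $E$ is perfect, each element fixed by $\sigma$ is the square of such an element, so the rank gives $W(E,\sigma)\cong\Z/2\Z$.

\begin{lem}\label{two}
Let $E'/E$ be a separable quadratic extension in characteristic $2$ and let $\sigma'\in\Gal(E'/E)$. The map $W(E)\to W(E',\sigma')$ fails to be injective precisely when $\sigma'\neq1$ and $E$ is imperfect.
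\end{lem}
\begin{proof}
Write $E'=E(\alpha)$ with $\alpha^2+\alpha=c\in E$. For $c_i,x_i,y_i\in E$ we have
$$\sum c_i(x_i+\alpha y_i)^2=\sum c_ix_i^2+\alpha^2\sum c_iy_i^2.$$
Since $\alpha^2\notin E$, anisotropic forms stay anisotropic when $\sigma'=1$. If $E$ is perfect, both groups are detected by rank. Suppose that $\sigma'\neq1$ and that $x\in E$ is a non-square. One of the norms $c$ and $x^2+x+c$ is a non-square $\nu$, and $\langle1,\nu\rangle$ is a nonzero element of the kernel.
\end{proof}

\begin{thm}\label{sym2}
The critical groups for symmetric modules are the $F$-minimal groups. Those for symplectic modules are the nontrivial $F$-minimal groups.
\end{thm}
\begin{proof}
Both critical and $F$-minimal groups are $2$-quasi-elementary and satisfy $(*)$. So let $G=C\rtimes P$ satisfy $(*)$, put $Q=C_P(C)$, and let $d$ be full. The normal $2$-subgroup $Q$ acts trivially on simple modules. Hence the simple modules of level $d$ are the faithful simple modules of the $F$-pair $(G/C^dQ,\,C/C^d)$. No two share a $C$-constituent, so $K_d(G)$ is the direct sum of its intersections with the $W_S$. Each of these $W_S$ is nonzero by Lemma~\ref{morita}.

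Let $P_0$ be maximal in $P$. If $Q\not\leq P_0$, then $CP_0$ and $G$ induce the same group on $S$, and restriction is injective on $W_S$. If $Q\leq P_0$, we apply Lemmas~\ref{simple}(3) and~\ref{two}, noting that $E$ is perfect exactly when $F$ is. It follows that restriction to $CP_0$ has a nonzero kernel on $W_S$ if and only if $Q\leq P_0$ and one of the following holds:

($\alpha$) $-1\notin\bar P_0\Gamma_n$;

($\beta$) $F$ is imperfect, $-1\in\bar P_0\Gamma_n$ and $-1\notin\bar P_0$.

\noindent In case ($\beta$) we have $\sigma=1$, so $-1\in\bar P$.

Suppose that $G$ is critical. By Lemma~\ref{full}, every $P_0$ satisfies ($\alpha$) or ($\beta$). If they all satisfy ($\alpha$), use $(*)$ to choose $t\in P$ with image in $-\Gamma_n$. Then $t$ lies in no maximal subgroup, so $P=\langle t\rangle$. Thus $G$ is of type (i) if $P=1$, and of type (ii) otherwise. If some $P_0$ satisfies ($\beta$), choose $t\in P$ inverting $C$. Again $t$ lies in no maximal subgroup. So $P=\langle t\rangle$, $\bar P_0=1$, and $G$ is of type (iii).

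Conversely, a group of type (i) has no subgroup of index $2$. In types (ii) and (iii) the only maximal subgroup of $P$ is $\langle t^2\rangle$. It contains $Q$ and satisfies ($\alpha$) or ($\beta$), respectively. In all cases $K_n(G)\neq0$, so $G$ is critical.

It remains to find a symplectic witness when $G\neq1$ is critical. Take an anisotropic symmetric witness $V=V_0\perp V_1$, where $G$ acts trivially on $V_0$ and $V_1$ is a sum of nontrivial simple modules. The map $v\mapsto b(v,v)$ is additive and invariant, so it vanishes on $[V_1,G]=V_1$. Both $V$ and the symplectic module $V_1$ are hyperbolic on the trivial subgroup. Hence $V_0$ is hyperbolic, which forces $V_0=0$.
\end{proof}

\begin{thm}\label{quad}
A nontrivial group is critical for quadratic modules if and only if it is $F$-minimal or a cyclic $2$-group.
\end{thm}
\begin{proof}
By Lemma~\ref{dress} we may let $G=C\rtimes P$. Since $FC$ is semisimple, a quadratic module is an orthogonal sum of submodules $V_d$, where $C$ induces a group of order $d$ on each simple $FC$-submodule of $V_d$. With this notion of level, the proof of Lemma~\ref{full} applies unchanged to quadratic modules.

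At a level $d>1$, every submodule $U$ satisfies $U=[U,C]$, so every invariant additive map $U\to F$ is zero. An invariant symmetric form is therefore alternating. It is the polar form of a $C$-invariant quadratic form, obtained by averaging over the odd-order group $C$. This quadratic form is unique, hence $G$-invariant, and it vanishes on all isotropic submodules. So quadratic and symmetric modules give the same groups $K_d(G)$. Theorem~\ref{sym2} now settles the case $C\neq1$.

Let $G$ be a $2$-group. If $G\neq1$ is cyclic, let a generator interchange the coordinates of the quadratic plane $xy$. This module shows that $G$ is critical.

Suppose that $G$ is not cyclic, and let $(V,\kappa)$ be hyperbolic on all cyclic subgroups. Replacing it by a Witt equivalent module, we may assume that $\kappa$ vanishes on no nonzero submodule. Every nonzero $FG$-module has a nonzero fixed vector and the polar form is alternating, so there is a submodule $L=L^\bot$. On $L$ the form $\kappa$ is additive, and its zeros form a submodule. Thus $\kappa$ is injective on $L$. Hence $G$ acts trivially on $L$ and on $V/L\cong L^*$.

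Given $g\in G$, choose a $g$-stable subspace $U=U^\bot$ with $\kappa(U)=0$. Then $V=U\oplus L$ and $U(g-1)\subseteq U\cap L=0$. So all of $G$ acts trivially, $U$ is a submodule, and $V=0$. Thus $G$ is not critical.
\end{proof}

\noindent\emph{Proof of Theorem A.}
A nonzero anisotropic quadratic space with non-degenerate polar form exists exactly when $F$ has a separable quadratic extension. Together with Theorems~\ref{sym2} and~\ref{quad}, this gives the three lists and the equivalence of (1) and (2).

Let $g$ be $F$-real of odd order $n$. On any $FG$-module $U$, its multiset of eigenvalues is stable under $\Gamma_n$, and therefore under inversion. So $g$ has the same characteristic polynomial on $U$ and $U^*$. This proves (1)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is clear. Neither step uses perfectness.

Let $F$ be perfect and assume (4). Let $D\leq G$ be $F$-minimal and let $V'=U^\bot/U$ be an anisotropic representative of $[V_D]$. All elements of odd order in $D$ are $F$-real in $D$. Their traces on $U$ and $V/U^\bot\cong U^*$ cancel, so they have trace zero on $V'$. An element has the same trace as its odd part, so the trace function of $V'$ vanishes on $D$. Since each $W_S$ is detected by rank modulo $2$, the module $V'$ is a sum of distinct simple modules, and so is $V'\otimes_F\bar F$. The trace functions of distinct simple $\bar FD$-modules are linearly independent. Hence $V'=0$, which proves (2).
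\qed

\section{Proofs of Theorems B and C}
In this section $p$ is odd and $G$ is $2$-quasi-elementary. We regard each $\lambda\in\Lambda=\Hom(G,\{\pm1\})$ as a one-dimensional module with the form $\langle1\rangle$. For a self-dual simple module $S$, put
$$\Lambda_S=\{\lambda\in\Lambda\mid S\otimes\lambda\cong S\},$$
$$K_S=\{y\in W_S\mid y_{\ker\lambda}=0\ \text{for all}\ 1\neq\lambda\in\Lambda_S\}.$$
The members of $\Lambda_S$ are trivial on $C_G(S)$, so $K_S$ is the same for $G$ and for $G/C_G(S)$.

\begin{lem}\label{orbit}
We have $K_S\neq0$ if and only if $x_S\neq0$ for some $x\in K(G)$. Consequently, $G$ is critical if and only if some quotient $B$, whose order has the same odd prime divisors as $|G|$, has a faithful simple module $S$ with $K_S\neq0$.
\end{lem}
\begin{proof}
Let $\lambda\neq1$ and $H=\ker\lambda$. Since $(S_H)^G\cong S\oplus(S\otimes\lambda)$, only $S$ and $S\otimes\lambda$ lie over the constituents of $S_H$. Hence $x\in K(G)$ implies $x_S\in K_S$.

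Conversely, let $K_S\neq0$. As $4W(G)=0$, there is $0\neq y\in K_S$ with $2y=0$. For $1\neq\lambda\in\Lambda_S$, inducing $y_{\ker\lambda}=0$ to $G$ gives $\langle2\rangle(1+\lambda)y=0$. Thus $\lambda y=y$, and
$$x=\sum_{\lambda\in\Lambda/\Lambda_S}\lambda y$$
is well defined, with $x_S=y$. Restrict $x$ to $\ker\lambda'$, where $\lambda'\neq1$. If $\lambda'\in\Lambda_S$, every term vanishes. If not, the terms $\lambda y$ and $\lambda\lambda'y$ cancel in pairs. So $x\in K(G)$. The last assertion follows from Lemma~\ref{full}.
\end{proof}

\begin{lem}\label{common}
Let $S$ be a faithful simple module of a $2$-quasi-elementary group $B$, with $W_S\neq0$. Suppose that, for each $1\neq\lambda\in\Lambda_S$, either restriction to $\ker\lambda$ kills $W_S$, or there is an $F$-pair $(B,A')$ with $A'\leq\ker\lambda$. Then $K_S\neq0$.
\end{lem}
\begin{proof}
We may assume that some of these restrictions are nonzero. By Lemma~\ref{simple}(3), each nonzero one is a natural map $W(E)\to W(E',\sigma')$, where $E'/E$ is quadratic and generated by roots of unity. The algebraic closure of $\F_p$ in $E$ has at most one quadratic extension. So there is a single $v\in E$, algebraic over $\F_p$, with $E'\cong E(\sqrt v)$ in all cases.

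The form $\langle1,-v\rangle$ is anisotropic over $E$. It is hyperbolic over $(E',\sigma')$ for both choices of $\sigma'$, since $v$ is a square in $E'$ and is also a norm from the finite field $\F_p(\sqrt v)$ to $\F_p(v)$.
\end{proof}

\noindent\emph{Proof of Theorem B.}
Necessity was shown in Lemma~\ref{dress} and Section 3. Assume $(*)$. Then $B=G/C_P(C)=C\rtimes\bar P$ forms an $F$-pair with $C$. Let $S$ be a faithful simple $FB$-module. It has a non-degenerate symmetric form. Indeed, this is clear if $n=1$, it follows from $\sigma\neq1$ if $-1\notin\bar P$, and otherwise it follows from Lemma~\ref{simple}(2). Every subgroup of index $2$ contains $C$, so $G$ is critical by Lemmas~\ref{common} and~\ref{orbit}.
\qed

\medskip
From now on $\epsilon=-1$.

\begin{thm}\label{core}
Let $(B,A)$ be an $F$-pair and $S$ a faithful simple $FB$-module. Then $K_S\neq0$ if and only if the pair is symplectic.
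\end{thm}

We begin the proof with some reductions, and complete it in three lemmas. Write $A=\langle a\rangle$ and $\Gamma=\Gamma_m$, and let $\mu$ be as in Lemma~\ref{simple}. If $m\leq2$, then $\dim S=1$ and $W_S=0$. If $m\geq3$, Lemmas~\ref{morita} and~\ref{simple} show that $W_S\neq0$ exactly when no involution inverts $A$. We assume that $m\geq3$ and $W_S\neq0$.

If $\lambda\in\Lambda$ is nontrivial on $A$, then $m$ is even and $\mu\lambda_A=\mu^{1+m/2}$. By Lemma~\ref{simple}, such a $\lambda$ lies in $\Lambda_S$ exactly when condition (a) of Definition~\ref{pair} fails. So (a) implies $K_S\neq0$, by Lemma~\ref{common}. We therefore assume that
$$4\mid m\qquad\text{and}\qquad\iota\in\pm\Gamma.$$
Then $\Lambda_S=\Lambda$, and $K_S=K(B)\cap W_S$. Put $z=a^{m/2}$.

\begin{lem}\label{case1}
Theorem~\ref{core} holds if $\iota\in\Delta$.
\end{lem}
\begin{proof}
Condition (d) cannot hold. Nor can (c), because $m\equiv4\pmod8$ gives $\iota\equiv-1\pmod4$. In that case the Sylow $2$-subgroups are non-abelian and $\iota$ is not a square. So we must show that $K_S\neq0$ is equivalent to (b).

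Let $K_S\neq0$. By Lemma~\ref{clifford}, $B$ has no normal four-group. Suppose that $8\mid m$. Let $A_2$ be the Sylow $2$-subgroup of $A$ and let $y$ be a $2$-element acting as $\iota$. Then $R=\langle A_2,y\rangle=O_2(\langle A,y\rangle)$ is normal in $B$. We have $y^2\in C_{A_2}(y)=A_2^2$, and $(yc)^2=y^2c^{2+m/2}$ for $c\in A_2$. Since $2+m/2$ is twice an odd number, the coset $yA_2$ contains exactly two involutions, and they differ by $z$. So the involutions of $R$ generate a normal four-group, a contradiction. This proves (b).

Conversely, assume (b), and write $m=4n$ and $C=O_{2'}(A)$. The kernel of $\Z_m^\times\to\Z_n^\times$ is $\{1,\iota\}$, so $C_B(C)=C\times Q$ with $Q$ non-abelian of order $8$. Let $H\not\geq A$ have index $2$. Then $H\cap Q$ is normal of order $4$, hence cyclic. So $A'=C(H\cap Q)$ is cyclic of order $m$, normal and self-centralizing. Both $B/A$ and $B/A'$ equal the full preimage in $\Z_m^\times$ of the image of $B$ in $\Z_n^\times$. Thus $(B,A')$ is an $F$-pair, and Lemma~\ref{common} applies.
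\end{proof}

Now let $\iota\notin\Delta$. If $m=4$, then $B$ is cyclic of order $4$ and (c) holds. A group of order $2$ has trivial symplectic Witt group, so $K_S=W_S\neq0$, as required.

We may thus assume that $m>4$. Then $\{\pm1,\pm\iota\}$ is a four-group in $\pm\Gamma$. As $\Gamma$ is cyclic, $-1\notin\Gamma$ and this four-group contains all involutions of $\pm\Gamma$. Hence $\Delta$ is nontrivial and cyclic, and its involution is $-\iota$ or $-1$.

Let $H\not\geq A$ have index $2$. Then $H\cap A=A^2$, and $\Delta$ embeds in $\Z_{m/2}^\times=\Z_m^\times/\langle\iota\rangle$. So $(H,A^2)$ is an $F$-pair, and Lemma~\ref{simple} gives
$$S_H\cong T\oplus T,\qquad [E:F]=2\,[\End_{FH}(T):F],\eqno{(5.1)}$$
with $T$ faithful and simple. Moreover, $M_H=(\mu_{A^2})^H$ is simple, so $EH$ maps onto $\End_E(S)$. It follows that the center of the image of $FH$ is the unique subfield $E_0\supseteq F$ of $E$ with $[E:E_0]=2$.

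\begin{lem}\label{case2}
Theorem~\ref{core} holds if the involution of $\Delta$ is $-\iota$.
\end{lem}
\begin{proof}
Here (b) and (d) fail, and we must show that $K_S\neq0$ is equivalent to (c). Since $-1\notin\Delta$, we have $\sigma\neq1$. By Lemma~\ref{simple}(3), restriction kills $W_S$ on the subgroup of index $2$ containing $A$. Let $H$ be any other subgroup of index $2$, and let $w\in H$ act as $-\iota$, so that $w$ inverts $A^2$. We claim that \emph{restriction to $H$ is zero on $W_S$ if $w^2=1$, and injective if $w^2\neq1$}.

If $w^2=1$, then $W_T=0$ by Lemma~\ref{simple}(2). If $w^2\neq1$, all invariant forms on $T$ are alternating. Write $E=E_0(\delta)$ with $\delta^\sigma=-\delta$. Let $(V,b)$ be an anisotropic sum of copies of $S$, and suppose that it has an isotropic simple $FH$-submodule $T'$. The form $b(\delta\,\cdot,\cdot)$ is symmetric and invariant, so it vanishes on $T'$. As $T'$ is $E_0$-stable, $ET'=T'+\delta T'$ is isotropic. It is an $EH$-submodule, hence an $FB$-submodule. This contradiction proves the claim.

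Let $|\Delta|=2^j$, and let $t$ be any $2$-element generating $B$ modulo $A$. If $t^{2^j}\notin A^2$, then $\langle t\rangle$ is a Sylow $2$-subgroup. This forces $-\iota\equiv1\pmod4$, that is, $m\equiv4\pmod8$. So (c) holds. The only subgroup of index $2$ contains $A$, and $K_S\neq0$.

Suppose that $t^{2^j}\in A^2$. Then the Sylow $2$-subgroups are not cyclic, and the subgroups $H$ are $\langle A^2,t\rangle$ and $\langle A^2,ta\rangle$. If $j=1$, then (c) fails. Since $(ta)^2=t^2z$, one of $t^2$ and $(ta)^2$ is nontrivial, and the claim gives $K_S=0$.

If $j\geq2$, then $-\iota$ is a square, so again $m\equiv4\pmod8$. The element $w=t^{2^{j-1}}$ lies in both subgroups $H$. Thus $K_S\neq0$ if and only if $t^{2^j}=1$. This equivalence holds for every choice of $t$, so $K_S\neq0$ if and only if $A$ has a cyclic complement.
\end{proof}

For the last case we use the exact triangle of a quadratic extension $E=E_0(\sqrt{d})$; see \cite[Chapter VII, Theorem 3.5]{Lam}. Let $\rho:W(E_0)\to W(E)$ be scalar extension, and let $s_*:W(E)\to W(E_0)$ be the transfer along a nonzero $E_0$-linear map $s:E\to E_0$ with $s(1)=0$. Then
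$$\ker s_*=\im\rho,\qquad \im s_*=\{\xi\in W(E_0)\mid\langle1,-d\rangle\xi=0\}.\eqno{(5.2)}$$

\begin{lem}\label{case3}
Theorem~\ref{core} holds if the involution of $\Delta$ is $-1$.
\end{lem}
\begin{proof}
As $-1$ is not a square modulo $4$, we have $\Delta=\{\pm1\}$. So $B=\langle a,w\rangle$ with $a^w=a^{-1}$ and $w^2=z$. Condition (c) fails. Since $z$ is the only involution of $B$, (b) holds exactly when $m\equiv4\pmod8$.

Put $\zeta=\mu(a)$. By Lemma~\ref{simple}, we may identify $E$ with $F(\zeta)$ and $S$ with $E\oplus E$, where $B$ acts with determinant $1$ and $a$ has eigenvalues $\zeta^{\pm1}$. The nontrivial automorphism $c\mapsto\bar c$ of $E/E_0$ corresponds to $\iota$ or $-\iota$, so $\bar\zeta=-\zeta^{\pm1}$.

Restriction to $A$ kills $W_S$, since $-1\notin\Gamma$. The other subgroups of index $2$ are $H_1=\langle a^2,w\rangle$ and $H_2=\langle a^2,wa\rangle$. By (5.1) and the remarks after it, $S=T_1\otimes_{E_0}E$ for an $H_1$-stable $E_0$-plane $T_1$. Choose an alternating $E$-bilinear form $\omega$ on $S$ whose values on $T_1$ fill $E_0$. Since $w(1+a)=(1+a)wa$, the plane $T_2=T_1(1+a)$ is $H_2$-stable. The operator $1+a$ multiplies $\omega$ by
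$$u=\det(1+a)=2+\zeta+\zeta^{-1}.$$

Identify $W(E)$ with $W_S$ by sending $(Y,\phi)$ to $S\otimes_EY$ with the form $\Tr_{E_0/F}\circ s\circ(\omega\otimes\phi)$. As an $H_i$-module this is $T_i\otimes_{E_0}Y$. So the two restrictions correspond to $s_*\phi$ and $s_*(\langle u\rangle\phi)$, and
$$K_S=\{\phi\in W(E)\mid s_*\phi=s_*(\langle u\rangle\phi)=0\}.$$
Put $\eta=\zeta^{m/4}(\zeta-\zeta^{-1})\neq0$. Direct calculation gives
$$u+\bar u=4,\qquad u\neq\bar u,\qquad u\bar u=\eta^2,\qquad\bar\eta=-(-1)^{m/4}\eta.$$

If $m\equiv4\pmod8$, then $\eta\in E_0$ and $0\neq(u+\eta)^2=u(4+2\eta)$. Thus $\langle u\rangle\in\im\rho$, so $\langle1\rangle\in K_S$ and $K_S\neq0$.

Let $8\mid m$, so that $E=E_0(\eta)$. We claim that $K_S$ equals
$$J=\{\psi+\bar\psi\mid\psi\in W(E)\}.$$
We have $\psi+\bar\psi=\rho((\Tr_{E/E_0})_*\psi)$, and all nonzero linear maps $E\to E_0$ give transfers with the same image. So $J=\rho(\im s_*)\subseteq\ker s_*$. Also $\langle u\rangle J=J$, because $\langle u\rangle=\langle\bar u\rangle$. Hence $J\subseteq K_S$.

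Conversely, let $\phi\in K_S$. By (5.2), $\phi=\rho(\xi)$ for some $\xi$, and then $0=s_*(\langle u\rangle\phi)=s_*(\langle u\rangle)\,\xi$. The binary form $s_*\langle u\rangle$ has determinant $-u\bar u=-\eta^2$, so it is a scalar multiple of $\langle1,-\eta^2\rangle$. By (5.2) again, $\xi\in\im s_*$ and $\phi\in J$. This proves the claim.

Finally, $J$ is generated by the forms $\langle c,\bar c\rangle$, and $-1$ is a square in $E$. So $J\neq0$ if and only if $c$ and $\bar c$ lie in different square classes for some $c\in E^\times$. This is condition (d).
\end{proof}

This completes the proof of Theorem~\ref{core}.

\medskip
\noindent\emph{Proof of Theorem C.}
Let $G$ be critical. It is $2$-quasi-elementary by Lemma~\ref{dress}, and Lemma~\ref{orbit} provides a quotient $B$ with the same odd prime divisors and a faithful simple module $S$ with $K_S\neq0$. Lemma~\ref{clifford} gives an $F$-pair $(B,A)$, which is symplectic by Theorem~\ref{core}. Conversely, a symplectic pair has a faithful simple module by Lemma~\ref{simple}, so Theorem~\ref{core} and Lemma~\ref{orbit} show that the stated condition is sufficient.
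\qed

\section{Examples}
We first compare Theorem A with the criterion of \cite{JF}. Let $|F|=q$ be even, and let $\pi_i$ be the set of odd primes modulo which the order of $q$ has $2$-part $2^i$. In \cite{JF}, an element $g$ of odd order is called $F$-special in three cases:
\begin{itemize}
\item it is a $\pi_i$-element for some $i\geq1$;
\item it is real;
\item some involution $\tau$ of $N_G(\langle g\rangle)/C_G(g)$ has a nontrivial $\pi_i$-group as its fixed subgroup in $\langle g\rangle$, where $i\geq1$, and $[g,\tau]$ is a $(\pi_0\cup\cdots\cup\pi_{i-1})$-element.
\end{itemize}

\begin{thm}\label{counter}
Let $|F|=q$ be even, and choose primes $\ell_1\mid q+1$ and $\ell_2\mid q^2+1$. Let
$$G=\langle g,t\mid g^{\ell_1\ell_2}=t^4=1,\ g^t=g^{-q}\rangle.$$
There is a simple symplectic $FG$-module $S$ of dimension $8$ that is hyperbolic on every proper subgroup, and on which every $F$-special element has a square characteristic polynomial. Thus conditions {\rm(2)} and {\rm(3)} of {\rm\cite[Theorem A]{JF}} hold, although $S$ is not hyperbolic.
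\end{thm}
\begin{proof}
Put $n=\ell_1\ell_2$. The group $\Gamma_n=\langle q\rangle$ has order $4$, and its involution $q^2$ is $1$ modulo $\ell_1$. So $-1\notin\Gamma_n$, and $(G,\langle g\rangle)$ is an $F$-pair with $|{\pm\Gamma_n}|=8$. A faithful simple module $S$ has dimension $8$ and carries a non-degenerate symmetric form. The form is alternating because $S=[S,G]$.

By Lemma~\ref{simple}(1), the eigenvalues of elements of order $1$, $\ell_1$ and $\ell_2$ have multiplicities $8$, $4$ and $2$, respectively. So their characteristic polynomials are squares. A proper subgroup containing $g$ lies in $\langle g,t^2\rangle$, where no element of order $n$ is $F$-real. By Theorem A, $S$ is hyperbolic on all proper subgroups. The group $G$ itself is not $F$-special, since $t$ acts with order $4$.

Finally, an element of order $n$ is not $F$-special. Indeed, $\ell_1\in\pi_1$ and $\ell_2\in\pi_2$, the element is not real, and the only available involution $t^2$ fixes its $\ell_1$-part and inverts its $\ell_2$-part.
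\end{proof}

For $q=2$ this is the group $C_3\times(C_5\rtimes C_4)$ of order $60$. The gap in \cite{JF} is in Lemma 4.9. There a simple module $U$ is said to have multiplicity one in an induced module because the corresponding space of homomorphisms is a field. The multiplicity is in fact the degree of that field over $\End(U)$, which is $2$ in our example.

The second example shows that the groups $\Gamma_m$ alone do not determine the critical groups.

\begin{thm}
For symplectic modules, the symmetric group $S_3$ is critical over $\F_2(X)$ but not over $\F_2$. The generalized quaternion group $Q_{16}$ is critical over $\F_3(X)$ but not over $\F_3$.
\end{thm}
\begin{proof}
Over both fields of characteristic $2$ we have $-1\in\Gamma_3$. So $S_3$ can only be of type (iii), which requires an imperfect field.

The proper quotients of $Q_{16}$ are elementary abelian or dihedral of order $8$, and give no symplectic pair. For $B=Q_{16}$ we have $m=8$, $\Gamma_8=\{1,3\}$ and $\iota=-3$, so only (d) can apply. It fails for $\F_9$, which has two square classes. It holds for $\F_9(X)$, where $X-\zeta_8$ and $X-\zeta_8^3$ lie in different square classes.
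\end{proof}

\section{Applications}
\subsection{The theorems of Dade and Loukaki}
Both theorems hold over infinite fields, and for symmetric modules as well.

\begin{cor}
Let $F$ be any field of characteristic $p>0$. A symmetric or symplectic $FG$-module $V$ is hyperbolic in each of the following cases.

{\rm(1)} $|G|$ is odd, and $V$ is hyperbolic on every cyclic subgroup whose order $n$ satisfies $p\nmid n$ and $-1\in\Gamma_n$.

{\rm(2)} $p$ is odd, $G$ is $p$-solvable, and $V$ is hyperbolic on a subgroup $H$ of $p$-power index.
\end{cor}
\begin{proof}
Critical subgroups satisfy $(*)$, which gives (1). In (2) they are $p'$-groups. Since $G$ is $p$-solvable, each is conjugate to a subgroup of a Hall $p'$-subgroup contained in $H$.
\end{proof}

\subsection{Automorphisms of self-dual codes}
G\"unther and Nebe \cite[Theorem 2.1]{GN} showed that a permutation group preserves a binary self-dual code exactly when all self-dual composition factors of its permutation module have even multiplicity. Theorem A turns this into a count of fixed points.

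\begin{cor}
Let $F$ be any field of characteristic $2$ and let $G\leq S_N$. There is a $G$-invariant self-dual code in $F^N$ if and only if every $F$-real element of odd order in $G$ fixes an even number of coordinates.
\end{cor}
\begin{proof}
The trace of a permutation is its number of fixed points modulo $2$. Necessity is the implication (1)$\Rightarrow$(4) of Theorem A, which we proved for all $F$. For sufficiency, let $F_0$ be the algebraic closure of $\F_2$ in $F$. It is perfect and has the same groups $\Gamma_m$ as $F$. Theorem A gives a code over $F_0$, and we extend scalars.
\end{proof}

\subsection{Witt groups}
Applying Theorem A to $V\perp V'$ gives a complete invariant of Witt classes.

\begin{cor}
Let $F$ be a perfect field of characteristic $2$. Two symmetric $FG$-modules $V$ and $V'$ are Witt equivalent if and only if every $F$-real element of odd order has the same trace on $V$ and on $V'$.
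\end{cor}

\begin{thebibliography}{99}
\bibitem{BT} E. Bayer-Fluckiger and L. Taelman, Automorphisms of even unimodular lattices and equivariant Witt groups, J. Eur. Math. Soc. 22 (2020); arXiv:1708.05540.
\bibitem{D} E. C. Dade, Monomial characters and normal subgroups, Math. Z. 178 (1981), 401--420.
\bibitem{Dr} A. Dress, Induction and structure theorems for orthogonal representations of finite groups, Ann. of Math. 102 (1975), 291--325.
\bibitem{GN} A. G\"unther and G. Nebe, Automorphisms of doubly-even self-dual binary codes, Bull. London Math. Soc. 41 (2009); arXiv:0810.3787.
\bibitem{HTW} I. Hambleton, L. Taylor and B. Williams, Detection theorems for $K$-theory and $L$-theory, J. Pure Appl. Algebra 63 (1990), 247--299.
\bibitem{I} I. M. Isaacs, Character Theory of Finite Groups, Academic Press, New York, 1976.
\bibitem{JF} P. Jin and Y. Fan, Hyperbolic modules of finite group algebras over finite fields of characteristic two, arXiv:1409.3639. Statements and numbering refer to the arXiv text.
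\bibitem{Lam} T. Y. Lam, Introduction to Quadratic Forms over Fields, Graduate Studies in Mathematics 67, Amer. Math. Soc., 2005.
\bibitem{L} M. Loukaki, Hyperbolic modules and cyclic subgroups, J. Algebra 266 (2003); arXiv:math/0412384.
\bibitem{NP} G. Nebe and R. Parker, Equivariant quadratic forms in characteristic 2, arXiv:2202.13192.
\bibitem{QSS} H.-G. Quebbemann, W. Scharlau and M. Schulte, Quadratic and hermitian forms in additive and abelian categories, J. Algebra 59 (1979), 264--289.
\end{thebibliography}
\end{document}
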